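\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newtheorem{assume}{Assumption}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\KK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\out}{\mathrm{out}}

\title[The sharp space-time trade-off for bursts]{The sharp space-time trade-off in dynamical sampling of burst-like heat sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors and in every dimension $d$, the smallest worst-case error with which $m$ optimally placed sensors recover a train of bursts driving the heat equation. The burst shapes lie in a Sobolev ball of order $s\in(0,2]$, the measurements have error at most $\sigma$, and there is an unknown background source with Lipschitz constant $L$. Let $\kappa=\log(1/(\sigma+L/m))$. For small noise, the optimal error has order $(mK_*)^{-s/d}$, so that each sensor observed over time is worth $K_*$ static measurements. For point sensors, $K_*=\kappa$ if the burst times are known and $K_*=\sqrt\kappa$ if they are not. Both rates saturate at $m^{1/(d-1)}$. For arbitrary linear samplers and $\kappa\le m^{1/(d-1)}$, the two rates are $\kappa$ and $\kappa/\log\kappa$.
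\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Suppose that a few sensors monitor a region in which heat or a pollutant is released in sudden bursts. Each sensor can be read as often as we wish, and diffusion carries information to it from places where there are no sensors. The premise of dynamical sampling \cite{LV09,ADK13,ACKM} is that such repeated readings can stand in for the missing sensors. In this paper, we find out how many sensors they can stand in for.

Our starting point is the work of Aldroubi, Huang, Kornelson, and Krishtal \cite{AHKK}. They ask for a design of samplers and an algorithm that stably recover the times and shapes of bursts in the presence of noise and a Lipschitz background. Their prototypical model is the heat equation on Euclidean space, as in the source localization problem of \cite{MBD15}. Their algorithms use the dynamics to detect a burst. To recover its shape $f$, however, they assume that the numbers $\la f,g\ra$, with $g$ ranging over the samplers, already determine $f$ stably. The question of trading space for time is thus left open.

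We answer this question for the heat equation. The answer shows an effect that has no counterpart in the recovery of an initial state: for point sensors, not knowing when the bursts happen replaces the gain by its square root.

\subsection{Problem setting}
We consider the initial value problem
\begin{equation}\label{ivp}
\dot u(t)=\Delta u(t)+\sum_j f_j\,\delta_{t_j}(t)+\eta(t),\qquad u(0)=0,
\end{equation}
for real-valued functions on $\R^d$. The pair $(t_j,f_j)$ is a \emph{burst} with \emph{time} $t_j>0$ and \emph{shape} $f_j$, and the finite or infinite list of bursts is a \emph{train}. We write $\|\cdot\|$ for the norm of $L^2(\R^d)$ and $B_r$ for the ball of radius $r$ about the origin. The numbers $\gamma>0$ and $s\in(0,2]$ are fixed.

\begin{assume}\label{as1}
We have $t_{j+1}-t_j\ge\gamma$. Each $f_j$ is supported in $\overline{B_1}$ and satisfies $\|f_j\|_{H^s}\le1$. The zero shape is allowed.
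\end{assume}

\begin{assume}\label{as2}
The background $\eta(t)$ is a bounded continuous function for each $t$, $\eta(0)=0$, and $\|\eta(t)-\eta(t')\|_\infty\le L|t-t'|$.
\end{assume}

Trains and backgrounds that satisfy these assumptions are called \emph{admissible}. There is no bound on the number of bursts, and the background may grow without bound.

A \emph{sampler} is a signed measure $g$ on $\R^d$ of total variation at most $1$. It is a \emph{point sensor} if it is a Dirac mass. A set $\G$ of at most $m$ samplers produces the measurements
\[
\mathfrak m(t,g)=\la u(t),g\ra+\nu(t,g),\qquad |\nu(t,g)|\le\sigma,\quad t>0,\ g\in\G.
\]
An \emph{algorithm} is any map from the measurements to trains with $\gamma$-separated times and shapes in $L^2$. We distinguish the problem with \emph{known times}, in which the algorithm is also given the $t_j$, from the problem with \emph{unknown times}.

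To compare the output with the true train, take a burst $(t,f)$ of either one. Let $f^*$ be the shape of the burst of the other train in $(t-\gamma/4,t+\gamma/4)$, with $f^*=0$ if there is none. The \emph{error} is the supremum of $\|f-f^*\|$ over all bursts of both trains. It accounts for wrong shapes, missed bursts, and false alarms.

\begin{problem}\label{prob}
Find the infimum $E$, over all sets of at most $m$ samplers and all algorithms, of the worst-case error over admissible trains, admissible backgrounds, and noise bounded by $\sigma$.
\end{problem}

From the $m$ numbers $\la f,g\ra$ alone, a shape can be recovered with error of order $m^{-s/d}$ at best. We are interested in noise below this level.

\begin{assume}\label{as3}
We have $m\ge m_0(d,s,\gamma)$, $0\le\sigma\le m^{-2s/d}$, and $0\le L\le1$. If $d=1$, then $\sigma+L>0$.
\end{assume}

All constants $c$, $C$ depend only on $d$, $s$, and $\gamma$, and $a\lesssim b$ means $a\le Cb$. We set
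\begin{equation}\label{kappa}
\kappa=\log\frac1{\sigma+L/m}.
\end{equation}
Assumption \ref{as3} gives $\kappa\ge c\log m$. When $d=1$, we read $m^{1/(d-1)}$ as $\infty$.

\subsection{Main results}

\begin{theorem}\label{main}
Under Assumptions \ref{as1}--\ref{as3},
\[
c\,(mK_*)^{-s/d}\le E\le C\,(mK_*)^{-s/d},
\]
where $K_*$ is given by the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c}
&\text{known times}&\text{unknown times}\\ \hline
\text{point sensors}&\min\{\kappa,\,m^{1/(d-1)}\}&\min\{\sqrt\kappa,\,m^{1/(d-1)}\}\\ \hline
\text{all samplers, if }\kappa\le m^{1/(d-1)}&\kappa&\kappa/\log\kappa
\end{array}
\]
\end{theorem}

The upper bounds are proved in Theorem \ref{upper} and use only uniformly spaced time samples. The lower bounds are proved in Theorem \ref{lower} and hold even if the measurements are available at all times.

Thus, time does replace space, and the exchange rate is set by the precision of the data. Until saturation, and for $L=0$, doubling the number of accurate digits is comparable to doubling the number of point sensors when the times are known. When they are unknown, the number of digits must be quadrupled. A Lipschitz background limits the gain but does not remove it: for $\sigma=0$ and $L=1$, point sensors with unknown times give $E\asymp(m\sqrt{\log m})^{-s/d}$. For $d\ge2$, no precision lets point sensors do better than $m^{-s/(d-1)}$. The case of a single burst at a known time is the recovery of an initial temperature, so the first column also settles that problem.

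The square root has a simple origin. A burst with spatial frequency $\Lambda$ changes appreciably in time $\tau=\Lambda^{-2}$. To distinguish it from its own diffused copy released $\tau$ later, the sensors must notice it within that time. During that time, it is felt above the noise only up to distance about $\sqrt\kappa/\Lambda$.

Let us describe the closest earlier work. Source recovery in dynamical sampling was developed further in \cite{AGK23} and in other papers surveyed in \cite{ACKM}. For bandlimited initial data on the line, \cite{AGHJKR} shows that the stability constants restrict the gaps between sensors, and \cite{UZ21} gives qualitative descriptions of stable space-time sampling sets. DeVore and Zuazua \cite{DZ14} obtain optimal rates for one sensor on an interval with exact data. The identification of structured heat sources from few sensors is studied in, e.g., \cite{DCK26,JZ26}. We are not aware of earlier matching bounds jointly in the number of sensors and the noise level, or of any that quantify the cost of unknown times.

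Several ideas in the proofs have known origins. Removing the background by differences in time is taken from \cite{AHKK}. Constructing waves from solutions of the heat equation is in the spirit of \cite{EZ11}, and we observe the waves by the multiplier method \cite{L88}. Counting dimensions is a standard source of instability in inverse problems \cite{KRS21}. The saturation exponent is the counterpart of Maiorov's rate $m^{-s/(d-1)}$ for approximation by sums of $m$ radial functions \cite{M03}. We prove everything that we need from these sources.

\subsection{Heat equation toolkit}
The solution of \eqref{ivp}, extended by zero to $t\le0$, is
\[
u(t)=\sum_{t_j<t}e^{(t-t_j)\Delta}f_j+u_\eta(t),\qquad u_\eta(t)=\int_0^te^{(t-t')\Delta}\eta(t')\,dt'.
\]
We use the unitary Fourier transform, write $|D|=\sqrt{-\Delta}$, and let $\|w\|_{\out}=\|w\|_{L^2(\R^d\setminus B_2)}$. The first three facts below follow from the formula for the heat kernel, and the fourth is the rescaled Sobolev embedding.

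\begin{enumerate}
\item[(T1)] $\|f-e^{t\Delta}f\|\le t^{s/2}\|f\|_{H^s}$, and $\partial_t^ke^{t\Delta}$ has norm at most $C_kt^{-k}$ on $L^2$ and on $L^\infty$.
\item[(T2)] At distance at least $\rho$ from the support of $f$, we have
\[
|\partial^\alpha e^{t\Delta}f|\le C_\alpha\rho^{-d-|\alpha|}e^{-\rho^2/(5t)}\|f\|_{L^1}.
\]
\item[(T3)] If $f$ is supported in $\overline{B_1}$, then $t\mapsto \mathbf 1_{t>0}\,e^{t\Delta}f$ is a $C^3$ map from $\R$ to $L^2(\R^d\setminus B_2)$, with third derivative bounded by $C\|f\|$.
\item[(T4)] If a set $Y$ has a bounded number of points in each ball of radius $1/\Lambda$, then
\[
\sum_{x\in Y}|F(x)|^2\lesssim\Lambda^d\sum_{|\alpha|\le d}\Lambda^{-2|\alpha|}\|\partial^\alpha F\|^2_{L^2(Y+B_{1/\Lambda})}.
\]
\end{enumerate}

\section{Sampler design and the recovery algorithm}\label{sec2}

The sensors are placed on the walls of a cubical grid, and the interiors of the cubes are left empty. Let $1\le K\le\Lambda$, $\ell=K/\Lambda$, and $b=\varepsilon_0/(K\Lambda)$, where the small constant $\varepsilon_0$ is fixed in Proposition \ref{wave}. With $e_i$ the coordinate vectors, define
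\begin{gather*}
Y_i=\{x:\ x_i\in\ell\Z,\ x_j\in\Lambda^{-1}\Z\text{ for }j\ne i\},\\
X=\bigcup_{i=1}^d\big((Y_i\cap B_{2d+4})+\{0,be_i\}\big).
\end{gather*}
Since $\ell\le1$, we have $\#X\le c_0^{-1}\Lambda^d/K$ for a constant $c_0\in(0,1]$.

Fix an even $\psi\in C_c^\infty(-2,2)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and let $P=\psi(|D|/\Lambda)$. The $L^1$ norm of the convolution kernel of $P$ does not depend on $\Lambda$. Hence, for a constant $c_\psi>0$, each functional $w\mapsto c_\psi Pw(x)$ is a sampler. We call it the \emph{averaging sampler} at $x$.

The algorithm involves a large constant $M\ge24d^2$ and a small constant $c_*$, which are chosen in the proof.

\begin{algo}\label{alg}\normalfont
Approximating a train of bursts with at most $m$ samplers.
\begin{enumerate}
\item Set $K=\max\{1,c_*K_*\}$ and $\Lambda=(c_0mK)^{1/d}$, so that $\#X\le m$.
\item Place samplers at the points of $X$, and choose $\delta$ and $N$ as follows.
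\[
\begin{array}{llll}
\text{(I)}&\text{Known times, point sensors:}&\delta=K\Lambda^{-2},&N=\lceil MK\rceil.\\
\text{(II)}&\text{Unknown times, point sensors:}&\delta=\Lambda^{-2},&N=\lceil MK^2\rceil.\\
\text{(III)}&\text{Unknown times, averaging samplers:}&\delta=\Lambda^{-2},&N=\lceil MK\rceil.
\end{array}
\]
\item Record $\mathfrak m(k\beta,g)$, $k=1,2,\dots$, with the time step $\beta=\delta/N$.
\item Output any admissible train which, together with some admissible background, reproduces all these samples to within $\sigma$. In case (I), use the given times.
\end{enumerate}
\end{algo}

\begin{theorem}\label{upper}
Let Assumptions \ref{as1}--\ref{as3} hold, and in case \textup{(III)} let $\kappa\le m^{1/(d-1)}$. Then the error of Algorithm \ref{alg} is at most $C(mK_*)^{-s/d}$. In cases \textup{(II)} and \textup{(III)}, every burst with $\|f_j\|>C(mK_*)^{-s/d}$ is reported with a time error of at most $C(mK_*)^{-2/d}$.
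\end{theorem}

\begin{remark}\normalfont
The last step can always be carried out, because the true train qualifies. For known times, it is a convex feasibility problem. For unknown times, it includes a search over the times, and we make no claim about its computational cost.
\end{remark}

We prove the theorem in three steps. If $c_*$ is small and $m_0$ is large, then $K^{d-1}\le c_0m$, that is, $K\le\Lambda$. We may also assume that $\Lambda$ is larger than any given constant and that $\delta\le1/\Lambda\le\gamma/200$.

\subsection{Observing waves on the grid}

\begin{proposition}\label{wave}
If $\varepsilon_0$ is small and $\Lambda$ is large, then for all $w\in L^2(\R^d)$ and $v=Pw$,
\[
\|v\|^2\le CK^5\Lambda^{-d}\sup_{|r|\le2d\ell}\ \sum_{x\in X}\big|\cos(r|D|)v(x)\big|^2+C\Lambda\|w\|_{\out}^2+\tfrac1{16}\|w\|^2.
\]
\end{proposition}

\begin{proof}
Let $U(r)=|D|^{-1}\sin(r|D|)v$. This function solves the wave equation, $U_r=\cos(r|D|)v$, and $\|U_r\|^2+\|\nabla U\|^2=\|v\|^2$. Write $U_i=\partial_iU$ and $\mathfrak e_i=U_r^2+2U_i^2-|\nabla U|^2$, so that $\mathfrak e_i\le U_r^2+U_i^2$.

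Let $q$ be the $\ell$-periodic function with $q(y)=y-\ell/2$ on $(0,\ell)$. Multiply the identity
\[
\partial_r(U_rU_i)=\operatorname{div}(U_i\nabla U)+\tfrac12\partial_i(U_r^2-|\nabla U|^2)
\]
by $q(x_i)$ and integrate. Since $q'=1-\ell\sum_k\delta_{k\ell}$, we get
\begin{equation}\label{mult}
\int_{\R^d}\mathfrak e_i=\ell\sum_{k\in\Z}\int_{\{x_i=k\ell\}}\mathfrak e_i-2\frac{d}{dr}\int_{\R^d}q(x_i)U_rU_i.
\end{equation}
The last integral is at most $\ell\|v\|^2/4$ in absolute value. By Plancherel's theorem,
\[
\sum_i\int\mathfrak e_i=\int\big(1+(d-1)\cos(2r|\xi|)\big)|\hat v(\xi)|^2\,d\xi.
\]
Sum \eqref{mult} over $i$ and integrate against $\phi(r)=(1-|r|/(2d\ell))_+$. This weight has a nonnegative Fourier transform, $\int\phi=2d\ell$, and $\int|\phi'|=2$. Therefore,
\[
2d\ell\|v\|^2\le2d\ell^2\sup_{|r|\le2d\ell}\sum_{i,k}\int_{\{x_i=k\ell\}}(U_r^2+U_i^2)+d\ell\|v\|^2.
\]
The restrictions of $U_r$ and $U_i$ to each hyperplane have spectrum in $[-2\Lambda,2\Lambda]^{d-1}$. By the sampling theorem, the integrals equal lattice sums, and
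\begin{equation}\label{latt}
\|v\|^2\le2K\Lambda^{-d}\sup_{|r|\le2d\ell}\ \sum_i\sum_{x\in Y_i}\big(U_r(r,x)^2+U_i(r,x)^2\big).
\end{equation}

Consider first the points outside $B_{2d+4}$. The kernel of $P$ is a rescaled Schwartz function, so for $|\alpha|\le d$,
\[
\Lambda^{-|\alpha|}\|\partial^\alpha v\|_{L^2(\R^d\setminus B_3)}\lesssim\|w\|_{\out}+\Lambda^{-1}\|w\|.
\]
Since $|r|\le2d$, the local energy inequality gives the same bound for $\partial^\alpha U_r$ and $\partial^\alpha U_i$ outside $B_{2d+3}$. By (T4) and $K\le\Lambda$, these points contribute at most $C\Lambda\|w\|_{\out}^2+C\Lambda^{-1}\|w\|^2$ to \eqref{latt}.

At the remaining points, we use
\[
U_i(x)=\frac{U(x+be_i)-U(x)}b-b\int_0^1(1-\theta)\,\partial_i^2U(x+\theta be_i)\,d\theta.
\]
By (T4) and $\|\partial_i^2U\|\le2\Lambda\|v\|$, the integral term contributes at most $CKb^2\Lambda^2\|v\|^2\le C\varepsilon_0^2\|w\|^2$. In the difference quotient, we substitute $U(r)=\int_0^rU_r$ and note that $\ell/b=K^2/\varepsilon_0$. Together with the terms $U_r^2$, this gives the first term of the claimed bound. Finally, choose $\varepsilon_0$ and $\Lambda$ so that $C(\varepsilon_0^2+\Lambda^{-1})\le1/16$.
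\end{proof}

\subsection{Synthesizing waves from heat samples}
Let $\varepsilon^2=\beta\Lambda^2$. In all three cases, $\varepsilon^2\le1/M$. For a polynomial $p$, let $|p|_1$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{filter}
Let $|\omega|\le2dK$ and $1\le a\le2$. In cases \textup{(I)} and \textup{(II)}, there is a polynomial $p$ of degree at most $N$ such that $|p|_1\le C6^N$ and
\begin{equation}\label{fil}
\big|\psi(y)\cos(\omega y)-e^{-ay^2}p(e^{-\varepsilon^2y^2})\big|\le CM^{-3/2}K^{-3}e^{-y^2},\qquad y\in\R.
\end{equation}
In case \textup{(III)}, the same holds with $\psi(y)e^{-ay^2}$ in place of $e^{-ay^2}$ and with $|p|_1\le(CN)^N$. The constant $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
In cases (I) and (II), we have $N\varepsilon\ge\sqrt M\,K$. Let
\[
\Theta(\varphi)=2\operatorname{sgn}(\varphi)\arccos(e^{-\varphi^2/2}).
\]
This is a smooth odd bijection from $\R$ to $(-\pi,\pi)$. Its derivative $2|\varphi|/\sqrt{e^{\varphi^2}-1}$ lies between $1$ and $2$ on $[-1,1]$. If $\theta=\Theta(\varepsilon y)$ and $z=e^{-\varepsilon^2y^2}$, then $\cos\theta=2z-1$.

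Regard $H=\psi(y)e^{ay^2}\cos(\omega y)$ as a smooth even $2\pi$-periodic function of $\theta$. Its $n$th Fourier coefficient is
\[
\frac\varepsilon{2\pi}\int_{-2}^2\psi(y)e^{ay^2}\Theta'(\varepsilon y)\cos(\omega y)\,e^{-in\Theta(\varepsilon y)}\,dy.
\]
For $n>N$, we have $n\varepsilon\ge2|\omega|$. The two phases are $n\varepsilon$ times the functions $\pm\omega y/(n\varepsilon)-\Theta(\varepsilon y)/\varepsilon$. The first derivatives of these functions are at least $1/2$ in absolute value, and their derivatives of each order are uniformly bounded. Four integrations by parts bound the coefficient by $C\varepsilon(n\varepsilon)^{-4}$.

Hence, the $N$th Fourier sum approximates $H$ uniformly to within $C(N\varepsilon)^{-3}$. This sum is $p(z)=\sum_{n\le N}h_nT_n(2z-1)$, where $T_n$ are the Chebyshev polynomials and $|h_n|\le C$. Since $|T_n(2z-1)|_1=|T_n(-3)|\le6^n$, we get $|p|_1\le C6^N$. Multiplying the approximation by $e^{-ay^2}$ gives \eqref{fil}.

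In case (III), we have $\varepsilon^2=1/N$. Put $\zeta=N(1-z)$, so that $y^2=-N\log(1-\zeta/N)$, and $0\le\zeta\le4$ when $|y|\le2$. On the complex disk $|\zeta|\le8$, we have $|y^2|\le16$. The function $e^{ay^2}\cos(\omega y)$ is analytic in $\zeta$ there and is bounded by $Ce^{4|\omega|}\le Ce^{N/3}$. Its Taylor polynomial of degree $N$ approximates it on $[0,4]$ to within $Ce^{N/3}2^{-N}\le CN^{-3}$. Written in the variable $z$, this polynomial satisfies $|p|_1\le(CN)^N$. It remains to multiply by $\psi(y)e^{-ay^2}$.
\end{proof}

\begin{corollary}\label{obs}
Let $M$ be a sufficiently large constant and $\Lambda^{-2}\le t_*\le2\Lambda^{-2}$. Then for all $w\in L^2(\R^d)$,
\[
\|w\|\le2\|(I-P)w\|+C\sqrt\Lambda\,\|w\|_{\out}+B\max_{g\in\G,\ 0\le k\le N}\big|\la e^{(t_*+k\beta)\Delta}w,g\ra\big|,
\]
where $B=C^N$ in cases \textup{(I)} and \textup{(II)}, and $B=(CN)^N$ in case \textup{(III)}.
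\end{corollary}

\begin{proof}
Apply Lemma \ref{filter} with $y=|\xi|/\Lambda$, $\omega=r\Lambda$, and $a=t_*\Lambda^2$. It expresses $\cos(r|D|)Pw(x)$ as a linear combination of the samples at $x$ plus a remainder $Rw(x)$. By (T4) and \eqref{fil},
\[
\sum_{x\in X}|Rw(x)|^2\lesssim\Lambda^dM^{-3}K^{-6}\|w\|^2.
\]
For large $M$, the remainder contributes at most $\|w\|^2/16$ to the bound of Proposition \ref{wave}. Since $\#X\lesssim\Lambda^d$ and $K\le N$, the samples contribute at most $(B/2)^2$ times the square of their maximum. Thus $\|Pw\|$ is at most $\frac12\|w\|+C\sqrt\Lambda\|w\|_{\out}$ plus $B/2$ times that maximum. Now use $\|w\|\le\|Pw\|+\|(I-P)w\|$.
\end{proof}

\subsection{Estimating the recovery error}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $w$ be the difference between the true solution and the solution selected by the algorithm. Then $|\la w(k\beta),g\ra|\le2\sigma$ for $k\in\Z$ and $g\in\G$. Write $w=w_b+u_\eta$, where $w_b$ comes from the bursts of the two trains and $\eta$ now denotes the difference of the two backgrounds, extended by zero to negative times.

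\emph{Removing the background.} Let $h\in\{4\delta,16\delta\}$, which is a multiple of $\beta$, and let $\nabla_hF(t)=F(t)-F(t-h)$. With $S(t)=\mathbf 1_{t>0}e^{t\Delta}$, we have the convolution identity $\nabla_h^3u_\eta=(\nabla_h^2S)*(\nabla_h\eta)$. By (T1), the norm of $\nabla_h^2S(t)$ on $L^\infty$ is at most $C\min\{1,h^2/t^2\}$. Also, $\|\nabla_h\eta\|_\infty\le2Lh$. Hence $\|\nabla_h^3u_\eta\|_\infty\lesssim Lh^2$ at all times, and
\begin{equation}\label{data}
|\la\nabla_h^3w_b(k\beta),g\ra|\lesssim\sigma+L\delta^2.
\end{equation}

\emph{Choosing $c_*$.} Assumption \ref{as3} gives $\sigma m^{s/d}\le\sqrt\sigma\le e^{-\kappa/2}$ and $Lm^{-2/d}\le(L/m)^{1/d}\le e^{-\kappa/d}$. Since $\delta\le K\Lambda^{-2}$ and $s\le2$, it follows that
\[
\Lambda^s(\sigma+L\delta^2)\lesssim K^2e^{-\kappa/(2d)}.
\]
In the three cases, $\log(BK^2)$ is at most a constant times $K$, $K^2$, and $K\log(2K)$, respectively. By the definition of $K_*$, a small enough $c_*$ therefore gives
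\begin{equation}\label{amp}
B(\sigma+L\delta^2)\lesssim\Lambda^{-s}.
\end{equation}

\emph{Isolating a burst.} Call two bursts from different trains \emph{partners} if their times differ by less than $\gamma/2$. Each burst has at most one partner. Fix either a pair of partners $(t,f)$, $(t',f')$ with $t\le t'$, or a burst $(t,f)$ with no partner. Changing the sign of $w$ if necessary, we may assume that $f$ enters $w_b$ with a plus sign.

Let $a\in\{t,t'\}$. Every other burst has time at most $t-\gamma/2$ or at least $a+\gamma/2$. Suppose that
\begin{equation}\label{clean}
(a,a+3\delta]\text{ contains none of the points }t+kh,\ t'+kh,\quad 0\le k\le3.
\end{equation}
Then, on this interval, $\nabla_h^3w_b$ is the free heat evolution of its right limit $z$ at $a$. Write $z=z_1+z_2$, where $z_1$ comes from the fixed burst or pair, and $z_2$ comes from the earlier bursts.

By (T1), an earlier burst at time $a-\rho$ contributes at most $C(h/\rho)^3$ to $\|z_2\|$. These contributions are summable because each train is $\gamma$-separated, so $\|z_2\|\lesssim h^3$. Assumption \ref{as1} gives $\|(I-P)z_1\|\lesssim\Lambda^{-s}$, and (T3) gives $\|z_1\|_{\out}\lesssim h^3$. Moreover, $\sqrt\Lambda\,h^3\lesssim\Lambda^{-5/2}\le\Lambda^{-s}$.

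Choose $t_*\in[\Lambda^{-2},2\Lambda^{-2}]$ with $a+t_*\in\beta\Z$. The times $a+t_*+k\beta$, $0\le k\le N$, lie in $(a,a+3\delta]$. Corollary \ref{obs}, applied to $z$, together with \eqref{data} and \eqref{amp}, yields
\begin{equation}\label{z1}
\|z_1\|\lesssim\Lambda^{-s}.
\end{equation}

\emph{Conclusion.} Suppose first that there is a partner and $t'-t\le12\delta$. Then \eqref{clean} holds with $a=t'$ and $h=16\delta$, and $z_1=e^{(t'-t)\Delta}f-f'$. In case (I), $t'=t$. In cases (II) and (III), (T1) gives $\|e^{(t'-t)\Delta}f-f\|\lesssim\delta^{s/2}=\Lambda^{-s}$. Hence \eqref{z1} implies $\|f-f'\|\lesssim\Lambda^{-s}$.

Otherwise, take $h=4\delta$. With $a=t$, condition \eqref{clean} holds and $z_1=f$, so $\|f\|\lesssim\Lambda^{-s}$. If there is a partner, then \eqref{clean} also holds with $a=t'$, and
\[
z_1=(e^{h\Delta}-I)^3e^{(t'-t-3h)\Delta}f-f'.
\]
Thus $\|f'\|\le\|f\|+\|z_1\|\lesssim\Lambda^{-s}$.

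We have shown that each burst either has a partner within time $12\delta$ whose shape differs from its own by at most $C\Lambda^{-s}$, or has norm at most $C\Lambda^{-s}$, as does its partner if there is one. Since $\Lambda^d\asymp mK_*$, the theorem follows.
\end{proof}

\section{Bursts that cannot be distinguished}\label{sec3}

In this section, we show that no other placement of the samplers and no other algorithm improves on these rates.

\begin{theorem}\label{lower}
Under Assumptions \ref{as1}--\ref{as3}, in each of the four cases of Theorem \ref{main}, every algorithm that uses at most $m$ samplers has worst-case error at least $c(mK_*)^{-s/d}$.
\end{theorem}

\subsection{Test shapes}
For an integer $D\ge1$, let $\KK_D$ be the space of functions $f\in C^{2D}(\R^d)$ that are supported in $\overline{B_1}$, agree there with a polynomial of degree at most $14D$, and have vanishing moments of all orders less than $2D$.

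\begin{lemma}\label{shapes}
There are constants $C_1\ge1$ and $c_1,c_2>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $f\in\KK_D$ and $0\le k\le D$, then $\|\Delta^kf\|\le(C_1D)^{2k}\|f\|$.
\item[(b)] If $f\in\KK_D$, then $|\hat f(\xi)|\le e^{-D}\|f\|_{L^1}$ for $|\xi|\le c_1D$, and $\int_{|\xi|\le c_1D}|\hat f|^2\le\frac12\|f\|^2$.
\item[(c)] $\dim\KK_D\ge D^d/d!$.
\item[(d)] If $Z\subset\R^d$ has fewer than $c_2D^{d-1}$ points, then there is a nonzero $f\in\KK_D$ such that $e^{t\Delta}f=0$ on $Z$ for all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A polynomial $p$ of degree at most $14D$ is bounded by $C^D\|p\|_{L^2(B_1)}$ on the complex polydisk of radius $2$. To see this, expand it in products of Legendre polynomials on a cube inside $B_1$. Cauchy's estimates then give
\[
\|\Delta^Df\|\le C^D(2D)!\,\|f\|\le(C_1D)^{2D}\|f\|.
\]
The intermediate powers follow from H\"older's inequality on the Fourier side.

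(b) The vanishing moments give
\[
|\hat f(\xi)|\le\frac{|\xi|^{2D}}{(2D)!}\|f\|_{L^1}\le\Big(\frac{e|\xi|}{2D}\Big)^{2D}\|f\|_{L^1}.
\]
Both claims follow if $c_1$ is small, since $\|f\|_{L^1}\lesssim\|f\|$ and $D^de^{-2D}$ is bounded.

(c) For a polynomial $p$ of degree at most $D$, let $\varphi_p(y)=(1-|y|^2)_+^{5D+1}p(y)$, which belongs to $C^{5D}(\R^d)$. The map $p\mapsto\Delta^D\varphi_p$ takes values in $\KK_D$. It is injective because $\Delta$ is injective on compactly supported functions.

(d) Consider the operators $Q=\sum_{|\alpha|\le D}q_\alpha(y)\partial_y^\alpha$ whose coefficients are polynomials of degree at most $D$. They form a space of dimension at least $(D^d/d!)^2$. For $x\in Z$, the expression
\[
e^{-\lambda|y-x|^2}\,Q\,e^{\lambda|y-x|^2}
\]
is a polynomial of degree at most $2D$ in $y$ and at most $D$ in $\lambda$. Its identical vanishing imposes at most $(2D+1)^d(D+1)\le2\cdot3^dD^{d+1}$ linear conditions on $Q$. With $c_2=(2\cdot3^d\,d!^2)^{-1}$, there is therefore a nonzero $Q$ that annihilates every Gaussian centered at a point of $Z$.

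Let $Q^{\mathsf T}$ be the formal transpose of $Q$. It is a nonzero operator of order at most $D$ with polynomial coefficients. The $D$-jet of $\varphi_p$ at any point of $B_1$ can be prescribed, so $f_0=Q^{\mathsf T}\varphi_p\ne0$ for some $p$. Integration by parts shows that $e^{t\Delta}f_0=0$ on $Z$ for all $t>0$. The function $f=\Delta^Df_0$ is a nonzero element of $\KK_D$, and $e^{t\Delta}f=\partial_t^De^{t\Delta}f_0$ also vanishes on $Z$.
\end{proof}

Let $f_0\in\KK_D$ be nonzero, let $B(y_0,T)\subseteq B_1$, and set $\Lambda=D/T$. We call a multiple $f$ of $f_0((\cdot-y_0)/T)$ a \emph{test shape} if $\|f\|=c_3\Lambda^{-s}$. By Lemma \ref{shapes}(a), the constant $c_3\in(0,1]$ can be fixed so that every test shape satisfies $\|f\|_{H^s}\le1/2$. Put
\[
\tau=\frac1{12C_1^2\Lambda^2}.
\]
Parts (a) and (b) of the lemma give
\begin{equation}\label{move}
c\|f\|\le\|f-e^{\tau\Delta}f\|\le\tfrac1{12}\|f\|.
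\end{equation}
For an integer $1\le J\le D$, we have $J\tau\le1/12$. Splitting the Fourier integral at $|\xi|=c_1\Lambda$ and using (b), we also get
\begin{equation}\label{decay}
\|e^{t\Delta}f\|_{C^2}\le C\Lambda^Ce^{-c_4J},\qquad t\ge J\tau/2.
\end{equation}

\subsection{Two sources with the same measurements}
The next lemma turns an approximate solution that the samplers do not see into a lower bound.

\begin{lemma}\label{two}
There is a constant $C_2$ with the following property. Let $f$ be a test shape with $\tau\le\gamma/4$, and let $1\le J\le D$. Let $W(t)$, $0\le t\le J\tau$, be supported in $\overline{B_1}$, with $W(0)=f$, and put $\zeta=\dot W-\Delta W$. Suppose that $\zeta(0)=0$ and that, for all $t$ and all $g\in\G$,
\[
\la W(t),g\ra=\la\zeta(t),g\ra=0,\qquad \|\zeta(t)\|_{C^2}+\|\dot\zeta(t)\|_\infty\le\epsilon.
\]
Then every algorithm that uses $\G$ has worst-case error at least $c\Lambda^{-s}$ in each of the following situations.
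\begin{enumerate}
\item[(i)] The times are unknown, $J=1$, and $C_2\Lambda^{C_2}\epsilon\le e^{-2\kappa}$.
\item[(ii)] The times are known, and $C_2\Lambda^{C_2}(\epsilon+e^{-c_4J})\le e^{-2\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Duhamel's formula, $W(t)-e^{t\Delta}f$ has norm at most $C\epsilon$ in both $C^2$ and $H^2$. Fix a smooth function $\theta$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

In situation (i), let $f'=W(\tau)$ and
\[
w(t)=\begin{cases}W(t),&0<t\le\tau,\\ (t-\tau)\,\theta\big((t-\tau)/\tau\big)\,\zeta(\tau),&t>\tau.\end{cases}
\]
In situation (ii), let $w(t)=\theta(t/(J\tau))W(t)$, extended by zero to $t>J\tau$.

In both situations, $\la w(t),g\ra=0$ for all $t>0$ and $g\in\G$. The function $w$ solves the heat equation with a burst $f$ at time $0$, a burst $-f'$ at time $\tau$ in situation (i), and a background $\eta$ supported in $0\le t\le1$, with $\eta(0)=0$. In situation (i), $\eta$ is continuous at $\tau$ because both one-sided limits equal $\zeta(\tau)$. Its supremum and its Lipschitz constant are at most $C\Lambda^C\epsilon$. In situation (ii), they are at most $C\Lambda^C(\epsilon+e^{-c_4J})$, since \eqref{decay} applies wherever $\theta'\ne0$. For large $C_2$, these bounds are at most $e^{-2\kappa}$.

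Shift time by $1$ and compare two sources. The first consists of the burst $(1,f)$ and the shifted background $\eta$. The second has no background and consists of the burst $(1+\tau,f')$ in situation (i), or of $(1,0)$ in situation (ii). They produce identical noiseless measurements.

By \eqref{kappa}, $\max\{\sigma,L\}\ge e^{-\kappa}/2\ge e^{-2\kappa}$. If $L\ge e^{-2\kappa}$, then $\eta$ is admissible. Otherwise, $\sigma\ge e^{-2\kappa}$. We then delete $\eta$ from the first source and use $\la u_\eta(t),g\ra$ as its noise, which is allowed because $\|u_\eta\|_\infty\le e^{-2\kappa}$.

In situation (ii), the algorithm errs by at least $\|f\|/2$ on one of the two sources. In situation (i), if $C_2$ is large, then $f'$ is an admissible shape, and \eqref{move} shows that $\|f'\|$ and $\|f-f'\|$ are both at least $c\Lambda^{-s}$. The output has at most one burst in the union of the two windows of radius $\gamma/4$ about $1$ and $1+\tau$. If such a burst lies in both windows, then one of the errors is at least $\|f-f'\|/2$. If not, then one window is empty, and one of the errors is at least $\min\{\|f\|,\|f'\|\}$.
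\end{proof}

\subsection{Proof of Theorem \ref{lower}}
Below, $A$ is a large constant. The constants in the estimates of $\epsilon$ do not depend on $A$. In each application of Lemma \ref{two}, we have $\Lambda\ge m^{1/d}$, so that $\tau\le\gamma/4$.

\subsubsection{Saturation for point sensors}
Let $d\ge2$, and let $D$ be the least integer with $c_2D^{d-1}>m$. By Lemma \ref{shapes}(d), there is a test shape $f$, with $T=1$, whose heat evolution vanishes at all the sensors. The bursts $(1,f)$ and $(1,0)$ produce the same measurements. Whether or not the times are known, the worst-case error is therefore at least
\begin{equation}\label{sat}
cD^{-s}\ge c'\big(m\cdot m^{1/(d-1)}\big)^{-s/d}.
\end{equation}

\subsubsection{Arbitrary samplers}
Assume that $\kappa\le m^{1/(d-1)}$. Let $n=\lceil A\kappa\rceil$ for known times and $n=\lceil A\kappa/\log\kappa\rceil$ for unknown times. Let $D$ be the least integer such that
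\[
D^d>d!\,m(n+2)\quad\text{and}\quad D\ge n+d+2.
\]
Then $D\lesssim mn$. The assumption on $\kappa$ also gives $D\le C_A(mn)^{1/d}$, with a constant that depends on $A$.

By Lemma \ref{shapes}(c), there is a test shape $f$, with $T=1$ and $\Lambda=D$, such that $\la\Delta^kf,g\ra=0$ for $0\le k\le n+1$ and all $g\in\G$. Set
\[
W(t)=\sum_{k=0}^n\frac{t^k}{k!}\Delta^kf,\qquad\text{so that}\qquad\zeta(t)=-\frac{t^n}{n!}\Delta^{n+1}f.
\]
The samplers annihilate $W$ and $\zeta$. By Lemma \ref{shapes}(a) and the Sobolev embedding, on $[0,J\tau]$ we may take
\[
\epsilon=CD^C\,\frac{(J/12)^{n-1}}{(n-1)!}.
\]
For known times, choose $J=n$, which gives $\epsilon\le C(mn)^C2^{-n}$. For unknown times, choose $J=1$, which gives $\epsilon\le C(mn)^C/(n-1)!$, where $\log(n-1)!\ge cn\log n\ge c'A\kappa$.

Since $\log m\lesssim\kappa$, the corresponding hypothesis of Lemma \ref{two} holds when $A$ is large enough. The worst-case error is thus at least $c(mn)^{-s/d}$. This proves the second row of the table. It also proves the bound for point sensors with known times when $\kappa\le m^{1/(d-1)}$. For larger $\kappa$, that bound is \eqref{sat}.

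\subsubsection{Point sensors and unknown times}
If $\kappa=\infty$, the result is \eqref{sat}. Otherwise, let $D=\lceil A\sqrt\kappa\,\rceil$. If $D^{d-1}>m$, then $d\ge2$ and $K_*$ is comparable to $m^{1/(d-1)}$, so \eqref{sat} applies again. Assume now that $D^{d-1}\le m$, so that $K_*=\sqrt\kappa$, and put
\[
T=c_5\big(D^{d-1}/m\big)^{1/d},\qquad\Lambda=D/T=(mD)^{1/d}/c_5,
\]
where $c_5\le1/6$.

The ball $B_1$ contains at least $cT^{-d}$ disjoint balls of radius $3T$. If $c_5$ is small, one of them, $B(y_0,3T)$, contains fewer than $c_2D^{d-1}$ sensors. By Lemma \ref{shapes}(d), there is a test shape $f$ supported in $\overline{B(y_0,T)}$ such that $U(t)=e^{t\Delta}f$ vanishes at all the sensors in $B(y_0,3T)$.

Divide the region $2T<|y-y_0|<3T$ into $m+1$ concentric open shells of equal width. One of them contains no sensor. Let $\chi$ be a smooth radial cutoff that passes from $1$ to $0$ strictly within this shell, with derivatives of order $k$ bounded by $C_k(m/T)^k$. Set
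\[
W=\chi U,\qquad\text{so that}\qquad\zeta=-2\nabla\chi\cdot\nabla U-U\Delta\chi.
\]
Both functions vanish at every sensor. Indeed, $U=0$ at the sensors on the inner side of the shell, $\chi=0$ at those on the outer side, and $\zeta$ is supported in the shell.

The shell lies at distance at least $T$ from the support of $f$. Hence $\zeta(0)=0$, and by (T2), on $[0,\tau]$ we may take
\[
\epsilon=C(m/T)^Ce^{-T^2/(5\tau)}\le C(mD)^Ce^{-D^2}.
\]
Since $D^2\ge A^2\kappa$ and $\log m\lesssim\kappa$, Lemma \ref{two}(i) applies when $A$ is large enough. The worst-case error is at least $c\Lambda^{-s}\ge c'(m\sqrt\kappa)^{-s/d}$. This completes the proof of Theorem \ref{lower}, and Theorem \ref{main} follows from Theorems \ref{upper} and \ref{lower}. \qed

\end{document}
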